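\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Entropy of subanalytic maps]{Entropy of subanalytic maps on real analytic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous semialgebraic self-map of a compact set has finite topological entropy. We prove that this fails for subanalytic maps: every compact real analytic manifold of dimension at least $3$ carries a subanalytic homeomorphism of infinite entropy. Along the way we obtain a meromorphic self-map of the real $3$-torus of infinite entropy. We also show that the entropy in a meromorphic family $f_t$ of surface diffeomorphisms is $O(\log\log(1/t))$, and that no bound of smaller order holds for all families.
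\end{abstract}

\subjclass{37B40, 32B20, 32H50, 03C64}
\keywords{topological entropy, subanalytic map, meromorphic map}

\maketitle

\section{Introduction}

Manifolds are real analytic, unless they are said to be complex.

Algebraic dynamical systems have finite topological entropy, even when their derivatives are unbounded. For continuous semialgebraic maps this follows from a counting argument of B\'ezout type going back to Gromov \cite{Gr1}; see Lemma \ref{semialg}. For dominant rational self-maps of complex projective manifolds it is a theorem of Dinh and Sibony \cite{DS}. Since subanalytic sets share most finiteness properties of semialgebraic sets, one is led to ask whether continuous subanalytic maps, and real meromorphic maps, also have finite entropy. We answer both questions in the negative.

For the use of tame geometry in the entropy theory of \emph{smooth} maps, see \cite{Yo1}, \cite{Gr2} and \cite{BN}. Lipschitz maps have finite entropy, whereas continuous subanalytic maps are in general only H\"older. Homeomorphisms of infinite entropy, including H\"older ones, are constructed in \cite{Ya} and \cite{FHT} by inserting infinitely many horseshoes with more and more branches. This cannot be done subanalytically, because the graph of a subanalytic map of a compact set meets affine subspaces in a bounded number of components. We know of no earlier treatment of the subanalytic case.

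Write $h(g)$ for the topological entropy of $g$. The other definitions are collected in \ref{conv}. Our first theorem shows in particular that definability in an o-minimal structure does not force finite entropy.

\begin{theorem}\label{ThA}
Let $M$ be a compact manifold with $\dim M \ge 3$, and let $U \subset M$ be a nonempty open set. Then there is a subanalytic homeomorphism $g$ of $M$, equal to the identity outside $U$, with $h(g) = \infty$.
\end{theorem}

Behind it is an explicit formula containing one transcendental function of one variable. Let $S^1 \subset \C$ be the unit circle. Given $\lambda \in S^1$ and a function $\Psi$ which is holomorphic on $\C^*$ and real on $S^1$, put
\begin{equation}\label{family}
f_t(z, y) = \left( \lambda z \Big( \frac{y' - it}{y' + it} \Big)^2, \ y' \right), \qquad y' = y + \Psi(z).
\end{equation}
For real $t \ne 0$ this is an analytic diffeomorphism of the torus $S^1 \times \PP^1(\R)$. If $\Psi$ is a Laurent polynomial, the $f_t$ are birational maps of bounded degree, so $h(f_t)$ is bounded by \cite{DS}.

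\begin{theorem}\label{ThB}
There are $\lambda$ and $\Psi$ as above with the following properties.
\begin{itemize}
\item[(1)] $h(f_t) \to \infty$ as $t \to 0^+$.
\item[(2)] The meromorphic self-map $F(s, z, y) = (s, f_{\operatorname{Im} s}(z, y))$ of the real $3$-torus $S^1 \times S^1 \times \PP^1(\R)$ is analytic outside two circles, and $h(F) = \infty$.
\end{itemize}
\end{theorem}

How fast can the entropy grow when a family degenerates? Estimating derivatives gives $h(f_t) = O(\log(1/t))$. The true order is exponentially smaller.

\begin{theorem}\label{ThC}
\begin{itemize}
\item[(1)] Let $(f_t)_{0 < t \le 1}$ be any meromorphic family of diffeomorphisms of a compact surface. Then there is a constant $C$ such that
$$h(f_t) \le 3 \log\log(1/t) + C \qquad (0 < t \le 1/3).$$
\item[(2)] Let $\varepsilon : (0,1) \to (0, \infty)$ satisfy $\varepsilon(t) \to 0$ as $t \to 0$. Then the meromorphic family of Theorem \ref{ThB} can be chosen so that
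$$h(f_{t_k}) \ge \varepsilon(t_k) \log\log(1/t_k)$$
for some sequence $t_k \to 0^+$.
\end{itemize}
\end{theorem}

A continuous subanalytic self-map of the circle is piecewise monotone, so it has finite entropy by \cite{MS}. Thus Theorem \ref{ThA} leaves one dimension undecided.

\begin{question}
Does every continuous subanalytic self-map of a compact surface have finite entropy?
\end{question}

\begin{remark}
Vu \cite{Vu} raised the related question of whether a meromorphic self-map of a compact non-K\"ahler \emph{complex} manifold has finite dynamical degrees. We do not settle that question. The map $F$ does not preserve a complex neighbourhood of the real torus, and $F \circ F$ is not meromorphic.
\end{remark}

\begin{remark}
Several ingredients have earlier sources. In connection with Arnold's problems on the dynamics of intersections \cite{Ar}, Kozlovski \cite{Ko} showed that the iterates of an analytic curve can meet a fixed curve in arbitrarily fast growing numbers of points. Gignac \cite{Gi} found a local holomorphic counterpart. Lemma \ref{sums}, which combines a Liouville rotation with a lacunary series, is a version of this known phenomenon.

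Such intersections do not by themselves produce entropy. The point of \eqref{family} is that a single rational twist turns each of them into a branch of a horseshoe. This step is in the spirit of the anti-integrable limit of \cite{AA} and \cite{BMa}. The proof of Theorem \ref{ThC} (1) follows Yomdin's method of reparametrization by analytic charts \cite{Yo1}, \cite{Yo2}.
\end{remark}

\section{Preliminary results}

This section contains the definitions and five lemmas. Lemma \ref{semialg} is included for comparison and is not used later.

\begin{setup}\label{conv} {\bf Conventions and remarks}
\end{setup}

(1) Let $f$ be a continuous self-map of a compact metric space. A set is \emph{$(n, \epsilon)$-separated} if for any two distinct points $p, p'$ in it there is $0 \le j < n$ with $\dist(f^j p, f^j p') > \epsilon$. If $N(n, \epsilon)$ is the largest size of such a set, then
$$h(f) = \sup_{\epsilon > 0} \, \limsup_{n \to \infty} \frac1n \log N(n, \epsilon).$$
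One has $h(f^n) = n\, h(f)$ for $n \ge 1$. Restricting to a compact invariant set does not increase the entropy.

(2) We embed a compact manifold $M$ analytically in some $\R^m$. A \emph{meromorphic self-map} of $M$ is a quotient $P/Q$ with values in $M$, where $P : M \to \R^m$ and $Q : M \to \R$ are analytic and $Q$ vanishes on no nonempty open set. As in \cite{DS}, its entropy is defined as in (1), using only the points whose orbits avoid the locus where the map is not analytic.

(3) A \emph{meromorphic family} on $M$ is a family of self-maps
$$f_t = P(t, \cdot)/Q(t, \cdot), \qquad 0 < t \le 1,$$
where $P$ and $Q$ are analytic near $[0,1] \times M$ in $\R \times M$, and $Q$ has no zero on $(0,1] \times M$.

The family \eqref{family} is meromorphic. Indeed, embed $S^1 \times \PP^1(\R)$ in $\C^2$ by $(z, (y-i)/(y+i))$. The second component of $f_t$ is analytic and independent of $t$. The first is the quotient of the analytic functions
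$$\lambda z \, \frac{(y' - it)^4}{(1 + y'^2)^2} \qquad \text{and} \qquad \frac{(y'^2 + t^2)^2}{(1 + y'^2)^2}.$$

(4) A map is \emph{subanalytic} if its graph is; see \cite{BM}. \emph{Definable} means definable in the o-minimal structure $\Ran$. The definable sets are generated by the semialgebraic sets and the graphs of functions analytic on compact cubes, under Boolean operations, products and projections. A bounded set is definable if and only if it is subanalytic \cite{vdD}.

(5) Put $\T = \R/\Z$. We write $z = e^{2\pi i x}$, $\lambda = e^{2 \pi i \alpha}$ and $\psi(x) = \Psi(z)$. On the cylinder $\T \times \R$, and for $t > 0$, formula \eqref{family} becomes
\begin{equation}\label{additive}
f_t(x, y) = \big(x + \alpha + \kappa_t(y'), \ y'\big), \qquad y' = y + \psi(x),
\end{equation}
where $\kappa_t(y) = 1 + \frac{2}{\pi} \arctan(y/t)$. We have
\begin{equation}\label{kick}
0 < \kappa_t(y) \le t/|y| \ \ (y < 0), \qquad 0 < 2 - \kappa_t(y) \le t/y \ \ (y > 0).
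\end{equation}
The map $f_t$ also extends to a homeomorphism of the closed annulus $\T \times [-\infty, \infty]$, which rotates both boundary circles by $\alpha$.

(6) The \emph{Birkhoff sums} of the pair $(\alpha, \psi)$ are
$$S_n(x) = \psi(x) + \psi(x + \alpha) + \cdots + \psi(x + (n-1)\alpha).$$
We write $|I|$ for the length of an arc $I \subset \T$, and $D(c, r)$ for the open disc in $\C$ with centre $c$ and radius $r$. Norms of vectors are Euclidean unless stated otherwise.

\medskip
Here is the finiteness in the semialgebraic case. The argument is standard; compare \cite{Gr1} and \cite{YC}.

\begin{lemma}\label{semialg}
A continuous semialgebraic self-map $f$ of a compact semialgebraic set $X \subset \R^m$ has finite entropy.
\end{lemma}

\begin{proof}
Let $k = \dim X$, and let the graph of $f$ be described by the signs of $s$ polynomials of degree at most $d$. The set
$$\Gamma_n = \{(p, fp, \dots, f^{n-1}p) \mid p \in X\} \subset \R^{mn}$$
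is compact of dimension $k$. By \cite{BPR}, the sign conditions on $s'$ polynomials of degree at most $d$ in $N$ variables have altogether at most $5^{s'} (2d)^N$ connected components. So $\Gamma_n$ meets any affine subspace in at most $B^n$ components, where $B = 5^s (2d)^m$.

Divide $\R^{mn}$ into cubes of side $\epsilon$. After a generic translation of this grid, its flats of codimension $> k$ miss $\Gamma_n$. Hence $O_\epsilon(n^k)$ flats meet $\Gamma_n$. Suppose a closed cube meets $\Gamma_n$, and take a face of least dimension which does so. The relative interior of this face contains a whole component of the intersection of $\Gamma_n$ with the flat spanned by the face. The face lies in at most $2^k$ cubes. So $O_\epsilon(n^k B^n)$ cubes meet $\Gamma_n$. For the sup norm this bounds $N(n, \epsilon)$, whence $h(f) \le \log B$.
\end{proof}

Our lower bounds come from a familiar criterion for topological horseshoes; compare \cite{KY}.

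\begin{lemma}\label{paths}
Let $g$ be a continuous self-map of a compact metric space, let $K_1, \dots, K_N$ be pairwise disjoint compact subsets, and let $\mathcal P$ be a nonempty set of paths. Suppose that, for each $i$, every path in $\mathcal P$ has a subpath which lies in $K_i$ and whose image under $g$ belongs to $\mathcal P$. Then $h(g) \ge \log N$.
\end{lemma}

\begin{proof}
Fix $\gamma \in \mathcal P$. By induction on $n$, for each word $(i_0, \dots, i_{n-1})$ there is a subpath $\gamma'$ of $\gamma$ such that $g^j \circ \gamma'$ lies in $K_{i_j}$ for $j < n$, and $g^n \circ \gamma' \in \mathcal P$. Take one point on each of these subpaths. The resulting $N^n$ points are $(n, \epsilon)$-separated whenever $\epsilon$ is smaller than the mutual distances of the $K_i$.
\end{proof}

For upper bounds we use that the entropy of a surface diffeomorphism is detected by lengths of curves \cite{Ne}. We need the curves to be analytic, so we recall the argument.

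\begin{lemma}\label{katok}
Let $f$ be an analytic diffeomorphism of a compact surface $M$, and let $b \ge 0$. Suppose that
$$\limsup_{n \to \infty} \frac1n \log \length(f^n \circ \gamma) \le b$$
for every analytic map $\gamma : [-1, 1] \to M$. Then $h(f) \le b$.
\end{lemma}

\begin{proof}
Suppose that $h(f) > b$. By Katok's horseshoe theorem (\cite{Ka}, and \cite[\S S.5]{KH}), some iterate $g = f^k$ has a hyperbolic set on which it is conjugate to the full shift on $N$ symbols, with $\log N > kb$. Let $p$ be the fixed point given by the constant sequence $1$. Its unstable manifold is an analytic curve. The points whose symbols of negative index all equal $1$ lie on a compact arc $\gamma$ of this curve. For some $\epsilon > 0$ and all $n$, they include $N^n$ points which are $(n, \epsilon)$-separated for $g$. Comparing consecutive points along $\gamma$ gives
$$\sum_{j < n} \length(g^j \circ \gamma) \ge \epsilon\, (N^n - 1).$$
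This contradicts $\log N > kb$.
\end{proof}

The next lemma is the source of the double logarithm. Division by a function as small as $e^{-L}$ costs only a number of charts polynomial in $L$.

\begin{lemma}\label{divide}
For each $0 < r \le 1$ there is a constant $C_r \ge 1$ with the following property. Let $L \ge 1$, and let $u : D(0,4) \to \C$ and $v : D(0,4) \to \C^m$ be holomorphic with $|u|, |v| \le 1$. Suppose that $|u| \ge e^{-L}$ and $|v| \le |u|$ on the real interval $(-4, 4)$.

Then $[-1,1]$ can be divided into at most $C_r L^3$ intervals $[c - \sigma, c + \sigma]$, for each of which $D(c, 4\sigma) \subset D(0,2)$, the map $\varphi = v/u$ is holomorphic on $D(c, 4\sigma)$, and $|\varphi - \varphi(c)| \le r$ there.
\end{lemma}

\begin{proof}
Let $Z$ be the set of zeros of $u$ in $\overline{D(0,2)}$. By Jensen's formula, $\# Z \le L/\log 2 \le 2L$. On $\overline{D(0,2)}$ we have $|u'| \le 1/2$, so each point of $Z$ is at distance at least $e^{-L}$ from $[-1,1]$. For $s \in [-1,1]$ put
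$$d(s) = \min\{1, \dist(s, Z)\},$$
with $d = 1$ if $Z$ is empty. This function is $1$-Lipschitz, and
\begin{equation}\label{integral}
\int_{-1}^1 \frac{ds}{d(s)} \le 2 + \sum_{\zeta \in Z} \int_{-1}^1 \frac{ds}{\max\{|s - \operatorname{Re}\zeta|, e^{-L}\}} \le 2 + 2L \cdot 7L \le 16 L^2 .
\end{equation}

Fix $s$ and write $d = d(s)$. The function $-\log|u|$ is harmonic and nonnegative on $D(s, d)$, and is at most $L$ at $s$. By Harnack's inequality, $|\varphi| \le e^{3L}$ on $\overline{D(s, d/2)}$. On the real diameter of this disc, $|\varphi| \le 1$.

Use the coordinate $w = 2(\zeta - s)/d$. In each of the two half discs, the harmonic measure of the semicircle is
$$\frac{2}{\pi} \left| \arg \frac{1+w}{1-w} \right|,$$
which is at most $2|w|$ when $|w| \le 1/2$. Since $\log|\varphi|$ is subharmonic, we get $\log|\varphi| \le 6L|w|$ for such $w$. Hence $|\varphi| \le 3$ on $D(s, d/(12L))$. The Schwarz lemma now gives $|\varphi(\zeta) - \varphi(s)| \le 48 L |\zeta - s|/d$ on that disc. Therefore
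\begin{equation}\label{osc}
|\varphi - \varphi(s)| \le r/2 \ \text{ on } D(s, \rho(s)), \qquad \text{where } \rho(s) = \frac{r\, d(s)}{96 L}.
\end{equation}

Put $s_0 = -1$ and $s_{j+1} = \min\{1, s_j + \rho(s_j)/3\}$, stopping when $1$ is reached. If $[s_j, s_{j+1}] = [c - \sigma, c + \sigma]$, then
$$D(c, 4\sigma) \subset D(s_j, 5\sigma) \subset D(s_j, \rho(s_j)).$$
So each interval has the required property by \eqref{osc}. On $[s_j, s_{j+1}]$ we have $d(s) \le 2 d(s_j)$. Thus every interval except the last contributes at least $r/(576L)$ to the integral \eqref{integral}. The number of intervals is therefore at most $1 + 16 \cdot 576\, L^3/r$.
\end{proof}

Finally we construct an analytic function whose Birkhoff sums change sign superexponentially often.

\begin{lemma}\label{sums}
Let $\varepsilon$ be as in Theorem \ref{ThC} (2). There are $\alpha \in \R$, integers $1 = N_0 < N_1 < \cdots$, primes $q_k$ and closed arcs $I_k \subset \T$ $(k \ge 1)$ with the following property. Put
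$$\delta_k = e^{-N_k^2}, \qquad \psi(x) = \sum_{k \ge 0} \delta_k \cos(2\pi N_k x),$$
and let $S_n$ be the Birkhoff sums of $(\alpha, \psi)$. Then for every $k \ge 1$:
\begin{itemize}
\item[(1)] $|S_j| > \delta_k$ on $I_k$ for $0 < j < q_k$.
\item[(2)] $(-1)^l S_{q_k}\big(l/(2N_k)\big) > \delta_k$ for all $l \in \Z$.
\item[(3)] The following inequalities hold:
$$N_k |I_k| - 2 \ge \sqrt{N_k}, \quad \log N_k \ge 2k q_k, \quad 432\, q_k^2 \delta_k \le 1, \quad \varepsilon(\delta_k^3) \le \frac{1}{6 q_k}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Write $\psi_k$ for the partial sum with indices $0, \dots, k$. We construct nested closed balls $B_k$ in the Banach space $\R \times C^0(\T)$, with centres $(\alpha_k, \psi_k)$ and positive radii at most $2^{-k}$. For $k \ge 1$, every pair in $B_k$ will satisfy (1) and (2) for that $k$. Start with $\alpha_0 = 0$ and radius $1$.

Suppose that $B_{k-1}$ has been constructed. Choose a prime $q = q_k > N_{k-1}$ and a fraction $\alpha_k$ with exact denominator $q$ such that $(\alpha_k, \psi_{k-1})$ lies in the interior of $B_{k-1}$. Let $S'_j$ be the Birkhoff sums of this pair. No frequency of $\psi_{k-1}$ is divisible by $q$, so $S'_q = 0$. For $0 < j < q$, the coefficient of $e^{2\pi i x}$ in $S'_j$ is
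$$\frac{\delta_0}{2} \cdot \frac{1 - e^{2\pi i j \alpha_k}}{1 - e^{2\pi i \alpha_k}} \ne 0,$$
so $S'_j$ has finitely many zeros. Hence there are a closed arc $I_k$ of positive length and a number $c > 0$ such that $|S'_j| \ge c$ on $I_k$ for $0 < j < q$.

All of this is independent of $N_k$. Now take $N_k$ to be a multiple of $q$, so large that (3) holds, that $(q+1)\delta_k < c$, and that $(\alpha_k, \psi_k)$ lies in the interior of $B_{k-1}$. Since $N_k \alpha_k \in \Z$, the Birkhoff sums of $(\alpha_k, \psi_k)$ are
$$S'_j(x) + j\, \delta_k \cos(2\pi N_k x).$$
They satisfy (1) and (2). These two conditions are open in $\R \times C^0(\T)$, so we can choose $B_k \subset B_{k-1}$.

The centres converge to a pair $(\alpha, \psi)$ which lies in every $B_k$. The lemma follows.
\end{proof}

\section{Results on families of maps; the proofs}

The theorems of the Introduction are deduced from two estimates. The first converts sign changes of a Birkhoff sum into entropy. In it, $f_t$ is the map \eqref{additive}, acting either on the torus $\T \times \PP^1(\R)$ or on the annulus $\T \times [-\infty, \infty]$.

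\begin{theorem}\label{lower}
Let $n \ge 1$, $\Lambda \ge 1$ and $0 < \eta \le 1$, and suppose that $|\psi'| \le \Lambda$. Let $J_1, \dots, J_N \subset \T$ be pairwise disjoint closed arcs of length at most $1/4$ such that, for each $i$:
\begin{itemize}
\item[(1)] $|S_j| \ge 3\eta$ on $J_i$ for $0 < j < n$.
\item[(2)] $S_n \ge 3\eta$ at one end of $J_i$, and $S_n \le -3\eta$ at the other.
\end{itemize}
Then
$$h(f_t) \ge \frac{\log N}{n} \qquad \text{whenever} \quad 0 < t \le \frac{\eta^2}{16 \Lambda n^2}.$$
\end{theorem}

The second estimate holds in every dimension, and the maps need not be invertible.

\begin{theorem}\label{upper}
Let $(f_t)$ be a meromorphic family on a compact manifold $M$. Then there is a constant $C \ge 0$ such that
$$\limsup_{n \to \infty} \frac1n \log \length(f_t^n \circ \gamma) \le 3 \log\log(1/t) + C$$
for all $0 < t \le 1/3$ and all analytic maps $\gamma : [-1,1] \to M$.
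\end{theorem}

\begin{setup} {\bf Proof of Theorem \ref{lower}.}
\end{setup}

Put $K_i = J_i \times [-\eta, \eta]$. For $(x_0, y_0) \in K_i$ write $(x_j, y_j) = f_t^j(x_0, y_0)$. We first show that the orbit follows the rotation until the last step:
\begin{align}
\dist(x_j, \, x_0 + j\alpha) &\le jt/\eta && (0 \le j < n), \label{xest}\\
|y_j - y_0 - S_j(x_0)| &\le \eta && (1 \le j \le n). \label{yest}
\end{align}
Inequality \eqref{xest} is trivial for $j = 0$. Let $1 \le j \le n$, and assume \eqref{xest} for all indices less than $j$. Since $y_j - y_0 = \sum_{l < j} \psi(x_l)$, we have
$$|y_j - y_0 - S_j(x_0)| \le \Lambda \sum_{l < j} \frac{l t}{\eta} \le \frac{\Lambda n^2 t}{\eta} \le \eta,$$
which is \eqref{yest}. If $j < n$, condition (1) then gives $|y_j| \ge \eta$. By \eqref{kick}, $\kappa_t(y_j)$ is within $t/\eta$ of an integer. As $x_j = x_{j-1} + \alpha + \kappa_t(y_j)$, we obtain \eqref{xest} for $j$.

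Let $\mathcal P$ be the set of paths in $\T \times [-\eta, \eta]$ for which a continuous real lift of the first coordinate takes values differing by at least $3/2$ at the two ends. This set is nonempty. We check the hypothesis of Lemma \ref{paths} for $g = f_t^n$.

Take $\gamma \in \mathcal P$ and fix $i$. Every real interval of length $3/2$ contains a lift of $J_i$. So $\gamma$ has a subpath in $K_i$ along which $x_0$ runs from one end of $J_i$ to the other. By (2) and \eqref{yest}, we have $y_n \ge \eta$ at one end of this subpath and $y_n \le -\eta$ at the other. Hence it has a further subpath $\gamma'$ on which $|y_n| \le \eta$, with $y_n = \eta$ at one end and $y_n = -\eta$ at the other. In particular $f_t^n \circ \gamma'$ lies in $\T \times [-\eta, \eta]$.

By \eqref{xest}, along $\gamma'$ we can write
$$x_n = x_0 + n\alpha + \xi + \kappa_t(y_n) \pmod 1,$$
where $\xi$ is a continuous real function with $|\xi| \le nt/\eta \le 1/16$. Compare the two ends of $\gamma'$. A lift of $x_0$ changes by at most $1/4$, and $\xi$ changes by at most $1/8$. By \eqref{kick}, $\kappa_t(y_n)$ changes by at least $2 - 2t/\eta \ge 15/8$. So a lift of $x_n$ changes by at least
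$$\frac{15}{8} - \frac14 - \frac18 = \frac32,$$
and $f_t^n \circ \gamma' \in \mathcal P$. Lemma \ref{paths} gives $n\, h(f_t) = h(f_t^n) \ge \log N$. \qed

\begin{setup} {\bf Proof of Theorem \ref{upper}.}
\end{setup}

We may assume that $M$ lies in the unit ball of $\R^m$. Write $f_t = P/Q$ as in \ref{conv} (3). Compose $P$ and $Q$ with the analytic retraction of a tubular neighbourhood of $M$, and complexify. We find $0 < r \le 1$ such that $P(t, \cdot)$ and $Q(t, \cdot)$ are holomorphic on the $2r$-neighbourhood of $M$ in $\C^m$, and bounded there uniformly for $t \in [0,1]$. After multiplying both by a constant, we may assume that $|P|, |Q| \le 1$.

On the compact set $[0,1] \times M$, the analytic function $Q$ vanishes only where $t = 0$. By the {\L}ojasiewicz inequality \cite[Theorem 6.4]{BM}, there is $a \ge 1$ such that
$$|Q(t, p)| \ge t^a \qquad (p \in M, \ 0 < t \le 1/3).$$
Fix such a $t$, and put $L = a \log(1/t) \ge 1$.

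Call a map $\gamma : [-1,1] \to M$ a \emph{small arc} if it extends holomorphically to $D(0,4)$, with $\gamma((-4,4)) \subset M$ and $|\gamma - \gamma(0)| \le r$. By Cauchy's inequality, a small arc has length at most $1$. Every analytic map $[-1,1] \to M$ can be cut into finitely many pieces which become small arcs after an affine change of parameter. So it is enough to treat a small arc $\gamma$.

The functions $u = Q(t, \gamma)$ and $v = P(t, \gamma)$ satisfy the hypotheses of Lemma \ref{divide}. Here $|v| \le |u|$ on $(-4,4)$ because $f_t$ takes values in the unit ball. The lemma cuts $f_t \circ \gamma = v/u$ into at most $C_r L^3$ pieces, and the substitution $\zeta \mapsto c + \sigma\zeta$ turns each of them into a small arc. By induction, $f_t^n \circ \gamma$ can be cut into at most $(C_r L^3)^n$ small arcs. Hence
$$\frac1n \log \length(f_t^n \circ \gamma) \le 3 \log\log(1/t) + \log(C_r a^3)$$
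for all $n \ge 1$. \qed

\begin{setup}\label{proofBC} {\bf Proofs of Theorems \ref{ThB} and \ref{ThC}.}
\end{setup}

Theorem \ref{ThC} (1) follows from Theorem \ref{upper} and Lemma \ref{katok}.

For the other assertions, take $\alpha$ and $\psi$ from Lemma \ref{sums}. (For Theorem \ref{ThB} alone, any $\varepsilon$ will do.) Put
$$\lambda = e^{2\pi i \alpha}, \qquad \Psi(z) = \frac12 \sum_{k \ge 0} e^{-N_k^2} \big(z^{N_k} + z^{-N_k}\big).$$
The series converges locally uniformly on $\C^*$ and is real on $S^1$. Moreover
$$|\psi'| \le 2\pi \sum_{N \ge 1} N e^{-N^2} < 3.$$

Fix $k \ge 1$. Consider those arcs
$$\left[ \frac{2l}{2N_k}, \, \frac{2l+1}{2N_k} \right] \qquad (0 \le l < N_k)$$
which are contained in $I_k$. They are pairwise disjoint and have length at most $1/4$. Their number is at least $N_k|I_k| - 2 \ge \sqrt{N_k}$. By Lemma \ref{sums} (1) and (2), they satisfy the hypotheses of Theorem \ref{lower} with $n = q_k$, $\Lambda = 3$ and $\eta = \delta_k/3$. Put $t_k = \delta_k^3$. By Lemma \ref{sums} (3),
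$$t_k \le \frac{\delta_k^2}{432\, q_k^2} = \frac{\eta^2}{16 \Lambda n^2}.$$
Therefore, both on the torus and on the annulus,
\begin{equation}\label{big}
h(f_t) \ge \frac{\log N_k}{2 q_k} \ge k \qquad (0 < t \le t_k).
\end{equation}
This proves Theorem \ref{ThB} (1).

Next, $\log\log(1/t_k) = \log(3N_k^2) \le 3 \log N_k$. So \eqref{big} and Lemma \ref{sums} (3) give
$$h(f_{t_k}) \ge \frac{\log\log(1/t_k)}{6 q_k} \ge \varepsilon(t_k) \log\log(1/t_k),$$
which is Theorem \ref{ThC} (2).

Finally, $F$ is meromorphic by the formulas in \ref{conv} (3). It is analytic outside the two circles $\{s = \pm 1, \ y = -\Psi(z)\}$. Each torus $\{s = \text{const}\}$ with $\operatorname{Im} s > 0$ is invariant and misses these circles, and $F$ acts on it as $f_{\operatorname{Im} s}$. Hence $h(F) = \infty$ by \eqref{big}, which proves Theorem \ref{ThB} (2). \qed

\begin{setup} {\bf Proof of Theorem \ref{ThA}.}
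\end{setup}

We keep the family $f_t$ of \ref{proofBC}, and first make it compactly supported in the plane. Identify $S^1 \times [-\infty, \infty]$ with the annulus $\{2 \le |p| \le 4\} \subset \C$ by
$$(z, y) \mapsto \Big(3 + \frac{y}{1 + |y|}\Big) z.$$
Recall that $f_t$ is multiplication by $\lambda = e^{2\pi i\alpha}$ on both boundary circles. For $0 < t \le 1$ define a homeomorphism $g_t$ of $\C$ by
$$g_t(p) = \begin{cases}
e^{2\pi i \alpha (|p| - 1)}\, p & \text{if } 1 \le |p| \le 2, \\
f_t(p) & \text{if } 2 \le |p| \le 4, \\
e^{2\pi i \alpha (5 - |p|)}\, p & \text{if } 4 \le |p| \le 5, \\
p & \text{otherwise.}
\end{cases}$$
The map $(t, p) \mapsto g_t(p)$ is continuous on $(0,1] \times \C$. Along the circles $|p| = 2$ and $|p| = 4$ this follows from \eqref{kick} and the boundedness of $\psi$. The map is also definable. Indeed, by \eqref{family} it is built from semialgebraic maps, the restriction of $\Psi$ to $S^1$, and the restriction of $x \mapsto e^{2\pi i \alpha x}$ to $[0,1]$.

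We now shrink the support as $t \to 0$, as in the Alexander trick. Let $m = \dim M \ge 3$. For $(p, w) \in \C \times \R^{m-2}$ put $\tau = 1 - |w|$ and
$$G(p, w) = \begin{cases}
\big(\tau\, g_\tau(p/\tau), \ w\big) & \text{if } \tau > 0, \\
(p, w) & \text{if } \tau \le 0.
\end{cases}$$
This is a definable bijection of $\R^m$. It is the identity outside the compact set $K = \{|p| \le 5, \ |w| \le 1\}$. Where $\tau > 0$ it moves points by at most $10\tau$, so it is continuous along $\{\tau = 0\}$, and hence everywhere. Thus $G$ is a homeomorphism, and the graph of $G|_K$ is a compact subanalytic set.

For $|w| < 1$ the disc $\{|p| \le 5\tau\} \times \{w\}$ is invariant. On it $G$ is conjugate to the restriction of $g_\tau$ to $\{|p| \le 5\}$, which in turn restricts to $f_\tau$ on the annulus. Since $m \ge 3$, the number $\tau$ takes every value in $(0,1]$. So $h(G|_K) = \infty$ by \eqref{big}.

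Choose an analytic embedding $\iota$ of an open ball containing $K$ into $U$. Let $g = \iota \circ G \circ \iota^{-1}$ on its image, and let $g$ be the identity elsewhere. Then $g$ is a homeomorphism of $M$. Its graph is the union of the image under $\iota \times \iota$ of the graph of $G|_K$ and the diagonal over $M \setminus \iota(K)$, so it is subanalytic. Finally $h(g) \ge h(G|_K) = \infty$. \qed

\end{document}
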